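\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Mean Field Games with Common Noise and Local Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence theory of mean field games with common noise has been built
for couplings that depend continuously on the distribution of the players.
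Here we treat local couplings, which depend on the pointwise value of the
density. Under the Lasry--Lions monotonicity condition and a two-sided power
bound we prove that there is a weak solution adapted to the common noise. Its
density and flux are unique when the monotonicity is strict. The Hamiltonian
need not be separable or continuous in the state, the idiosyncratic noise may
be degenerate or absent, and the initial density may vanish. As a consequence
Lions' congestion model with a coercive coupling is solvable, with or without
either kind of noise. The proof represents the game by a convex function
lying above a duality product.
\end{abstract}

\section{Introduction}

Let $\T$ be the $d$-dimensional flat torus of volume one, let $T>0$, and let
$(\Omega,\F,(\F_t)_{0\le t\le T},\mathbb P)$ be a filtered probability space
satisfying the usual conditions, with $\F_0$ trivial and $\F=\F_T$. Set
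$Q:=\Omega\times(0,T)\times\T$ and $\int_Q:=\E\int_0^T\!\int_\T$. We equip
$\Omega\times(0,T)$ with the progressive $\sigma$-algebra and $Q$ with its
product with the Borel sets of $\T$. Thus \emph{every function on $Q$
considered below is progressively measurable}. The duality between functions
and distributions on $\T$ is $\la\cdot,\cdot\ra$, the spatial gradient is $D$,
and $r':=r/(r-1)$.

Let $L:=\sum A_{ik}\partial_i\partial_k$, where $A$ is a constant symmetric
positive semidefinite matrix, possibly zero. The semigroup $S_t:=e^{tL}$ acts
by convolution with probability measures. We study the system
\begin{equation}\label{mfg}
\begin{cases}
du=\big(-Lu+H(Du,m)\big)\,dt+dM, & u(T)=g,\\
\partial_t m=Lm+\dv\big(mH_p(Du,m)\big), & m(0)=m_0,
\end{cases}
\end{equation}
where $M$ is an unknown martingale and the dependence of $H$ on
$(\omega,t,x)\in Q$ is not displayed.

This is the standard form of a mean field game with additive common noise
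\cite{CDLL,CS}. Suppose that each player controls the drift of
$dY=\alpha\,dt+(2A)^{1/2}dB+\Sigma\,dW$, where the Brownian motion $B$ is
private, $W$ is shared by all players and $\Sigma$ is a constant matrix. If the
game has Hamiltonian $H^0$ and terminal cost $g^0$, then in the frame moving
with $\Sigma W$ its equilibrium conditions are (\ref{mfg}) with
\begin{equation}\label{frame}
H(\omega,t,x,p,m)=H^0(t,x+\Sigma W_t,p,m),\qquad
g(\omega,x)=g^0(x+\Sigma W_T).
\end{equation}

Put $Z:=\R\times\R^d\times\R^d\times\R$. For $z=(m,j,p,\ell)$ and
$\bar z=(\bar m,\bar j,\bar p,\bar\ell)$ in $Z$ define
\[
c(z):=j\cdot p-m\ell,\qquad
[z,\bar z]:=j\cdot\bar p+\bar j\cdot p-m\bar\ell-\bar m\ell ,
\]
so that $[z,z]=2c(z)$ and $c(z-\bar z)=c(z)+c(\bar z)-[z,\bar z]$. At each
point of $Q$ consider
\[
\zz(p,m):=\big(m,\,mH_p(p,m),\,p,\,H(p,m)\big),\qquad
\Gamma:=\{\zz(p,m)\mid p\in\R^d,\ m>0\}.
\]
We fix $\beta,q>1$, $\mu\ge0$ and $0\le\gamma\le\beta$, with $\gamma<\beta$ if
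$\mu=0$, and assume throughout the following.

\begin{itemize}
\item[(H1)] $H:Q\times\R^d\times(0,\infty)\to\R$ is measurable on $Q$,
continuous in $(p,m)$, and convex and differentiable in $p$.
\item[(H2)] For some constant $C_0\ge1$,
\[
\frac{|p|^\beta}{C_0(\mu+m)^\gamma}-C_0(1+m^{q-1})\le H(p,m)\le
C_0\Big(1+\frac{|p|^\beta}{(\mu+m)^\gamma}\Big)-\frac{m^{q-1}}{C_0}.
\]
\item[(H3)] At each point of $Q$, $c(z-\bar z)\ge0$ for all
$z,\bar z\in\Gamma$.
\item[(H4)] $g:\Omega\times\T\to\R$ is bounded, $\F_T$-measurable in $\omega$
and continuous in $x$, and $m_0\in L^q(\T)$ is a probability density.
\end{itemize}

Condition (H3) is the monotonicity condition of Lasry and Lions
\cite{LL,Lions}. The exponent $\gamma$ measures congestion, that is, the extra
cost of moving in a crowd. By (H1), $H_p$ is continuous in $(p,m)$. By (H3),
$H$ is nonincreasing in $m$, and we set
$H(p,0):=\lim_{m\downarrow0}H(p,m)\in(-\infty,\infty]$. When this limit is
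finite we put $\zz(p,0):=(0,0,p,H(p,0))$.

Let $X:=W^{N,2}(\T)$ with an integer $N>d/2+2$, so that $X\subset C^2(\T)$.
A pair $(m,j)\in L^q(Q)\times L^1(Q)^d$ with $m\ge0$ is a \emph{flow} if
\begin{equation}\label{flow}
m(t)=m_0+\int_0^t(Lm+\dv j)\,ds\quad\text{in }X^*,\text{ for a.e. }(\omega,t).
\end{equation}
Almost surely the right side is continuous in $t$, and hence is a probability
measure $m_t$ for every $t\in[0,T]$.

A \emph{test process} is a nonnegative process
$\zeta_t=\zeta_0+\int_0^t\dot\zeta_s\,ds$ with $\zeta_0\in X$ and
$\dot\zeta\in L^\infty(\Omega\times(0,T);X)$. A triple
$(u,u_0,\lambda)\in L^1(Q)\times L^1(\T)\times L^1(Q)$ is a \emph{subsolution}
(with terminal datum $g$) if
\begin{equation}\label{sub}
\la u_0,\zeta_0\ra+\int_Q\big(u(\dot\zeta-L\zeta)+\lambda\zeta\big)
\le\E\la g,\zeta_T\ra\quad\text{for every test process }\zeta .
\end{equation}
This is the weak form of $du\ge(-Lu+\lambda)dt+dM$, $u(0)\ge u_0$,
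$u(T)\le g$.

We call $(u,u_0,m)\in L^{q'}(Q)\times L^{q'}(\T)\times L^q(Q)$ a \emph{weak
solution} of (\ref{mfg}) if $m\ge0$, the functions $Du$ and $H(Du,m)$ are
integrable, and the field $z=(m,j,Du,\ell):=\zz(Du,m)$ has the following three
properties: $(m,j)$ is a flow; $(u,u_0,\ell)$ is a subsolution;
$c(z)\in L^1(Q)$ and
\begin{equation}\label{energy}
\int_Q c(z)+\E\la g,m_T\ra=\la u_0,m_0\ra .
\end{equation}
This is the stochastic version of the notion used for deterministic games in
\cite{CG,CGPT,AP}. The identity (\ref{energy}) forces equality in the
Hamilton--Jacobi inequality where $m>0$ (see Corollary \ref{c-eq}).

With common noise, existence has been proved when the data are continuous or
smoothing functions of the measure $m$; see \cite{CDL,CDLL}, and
\cite{CS,CSS} for degenerate $A$. Local couplings are not continuous for the
weak convergence of measures, and there is no compactness in $\omega$ to
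improve that convergence. Without common noise, local couplings have been
treated by parabolic compactness when $A$ is nondegenerate \cite{Por,AP}, by
minimizing a potential when $H(p,m)=H_1(p)-f(m)$ \cite{CG,CGPT}, and by
monotone operator methods \cite{FGT,FGU}. To our knowledge the existence
problem for monotone local games with common noise has remained open. We solve
it under (H1)--(H4) in Theorem \ref{t-ex}.

The method comes from the study of strongly-representable operators by Voisei
and Z\u alinescu \cite{VZ}, which builds on \cite{Fi,BS,MS}. There a monotone
set in a non-reflexive space is the contact set of a convex function with the
duality product, and the function and its conjugate both lie above that
product. One inequality and convex duality produce a point, in a larger space,
at which a certain gap is nonpositive. The other inequality, valid in the larger
space, places this point in the contact set. Here these two steps are
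Propositions \ref{p-dual} and \ref{p-lim}, and the larger space consists of
fields that are merely integrable. Approximate contact is turned into exact
contact by Koml\'os' theorem, where \cite{VZ} uses a Cauchy sequence. For other
uses of representative functions in differential equations see \cite{Gh}.

In what follows a superscript $\eps$ denotes convolution in $x$ with a smooth,
even, nonnegative approximate identity. We write $F\in L^rL^1$ when
$\E\int_0^T\|F\|_{L^1(\T)}^r\,dt<\infty$. The letters $C$ and $\kappa$ stand
for positive constants that may change from line to line and never depend on
the point of $Q$.

\section{Properties of the representative function}

At each point of $Q$ let $\psi:Z\to(-\infty,\infty]$ be the supremum of all
affine functions that lie below $c$ on $\Gamma$. Such functions exist by (H3),
so $\psi$ is the closed convex envelope of the restriction of $c$ to $\Gamma$.
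It is the conjugate, for the pairing $[\cdot,\cdot]$, of the Fitzpatrick
function $z\mapsto\sup_{y\in\Gamma}([z,y]-c(y))$. The last supremum may be
restricted to $y=\zz(p,m)$ with $(p,m)$ rational. Hence $\psi$ is a normal
integrand \cite[14.44, 14.50]{RW}, and $\psi(z)$ is measurable for every
measurable field $z:Q\to Z$.

\begin{proposition}\label{p-contact}
(i) $[z,\bar z]\le\psi(z)+\psi(\bar z)$ for all $z,\bar z\in Z$. In particular
$\psi\ge c$, with equality on $\Gamma$.

(ii) Let $z=(m,j,p,\ell)$ satisfy $\psi(z)=c(z)$. If $m>0$ then $z=\zz(p,m)$.
If $m=0$ then $\ell\ge H(p,0)$.
\end{proposition}

Proof. (i) For $y\in\Gamma$, (H3) says that the affine function
$[\cdot,y]-c(y)$ lies below $c$ on $\Gamma$, hence below $\psi$. Therefore,
when $\psi(z)<\infty$, the affine function $[z,\cdot]-\psi(z)$ lies below $c$
on $\Gamma$, hence below $\psi$. Taking $\bar z=z$ gives $\psi\ge c$.

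(ii) By (i), $c(z-y)\ge0$ for all $y\in\Gamma$. If $m>0$, take
$y=\zz(p+s\xi,m+sa)$, divide by $s$ and let $s\downarrow0$. We get
\[
a\big(\ell-H(p,m)\big)-\xi\cdot\big(j-mH_p(p,m)\big)\ge0
\quad\forall(\xi,a)\in\R^d\times\R,
\]
whence $z=\zz(p,m)$. If $m=0$, the choice $y=\zz(p,s)$ gives
$s(\ell-H(p,s))\ge0$ for all $s>0$. \eop

\begin{proposition}\label{p-bounds}
There are constants $C_*$ and $\sigma\in(0,1/\beta]$ such that the function
$e(z):=\psi(z)+\ell+C_*$ is nonnegative and the following hold, with $n:=1+m$.

(i) $\psi(z)\ge-C_0m$. For every $B>0$ there is $K_B$ such that
$\psi(z)+b\ell\ge-K_B$ for $0\le b\le B$.

(ii) If $\psi(z)<\infty$ then $m\ge0$ and
\[
n^q+|\ell|+(\ell^-)^{q'}\le Ce(z),\quad
|p|\le Cn^{1/\beta'}e(z)^{1/\beta},\quad
|j|\le Cm^{\sigma}n^{1/\beta-\sigma}e(z)^{1/\beta'}.
\]

(iii) If $H(p,0)<\infty$ then $\zz(p,m)\to\zz(p,0)$ as $m\downarrow0$, and
$\psi(\zz(p,0))=c(\zz(p,0))=0$.

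(iv) If $e$ and $\bar e$ are attached to any two points of $Q$, then
$[z,\bar z]\le C\big(e(z)+\bar e(\bar z)\big)$ for all $z,\bar z\in Z$.
\end{proposition}

Proof. First let $z=\zz(p,m)\in\Gamma$. Put
\[
\theta:=\gamma/\beta\in[0,1],\quad\rho:=\mu+m,\quad P:=\rho^{-\theta}p,\quad
w:=1+|P|^\beta+m^{q-1}.
\]
Let $G:=H(\rho^\theta\,\cdot\,,m)$ and $V:=\nabla G(P)=\rho^\theta H_p(p,m)$.
By (H2), $|G|\le Cw$ on the ball with centre $P$ and radius $w^{1/\beta}$, so
convexity gives $|V|\le Cw^{1/\beta'}$. The upper bound in (H2) yields
\[
V\cdot P-G(P)=G^*(V)\ge\kappa\big(|V|^{\beta'}+m^{q-1}\big)-C_0 .
\]
From $V\cdot P\ge G(P)-G(0)$, (H2) and Young's inequality we obtain
$w\le C(1+|V|^{\beta'}+m^{q-1})$. Since $c(z)=mG^*(V)$, it follows that
\begin{gather}
c(z)\ge-C_0m,\qquad c(z)\ge\kappa mw-Cm,\qquad
\kappa w-Cn^{q-1}\le\ell\le Cw,\label{g1}\\
|p|\le Cn^\theta w^{1/\beta},\qquad
|j|\le Cm\rho^{-\theta}w^{1/\beta'}\le Cn^{1-\theta}w^{1/\beta'}.\label{g2}
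\end{gather}
Because $mw\ge m^q$, the terms in $m$ and $n^{q-1}$ can be absorbed, and
\[
c(z)+b\ell\ge\kappa(m+b)w-K_B\qquad(0\le b\le B).
\]
Thus the affine functions $-C_0m$ and $-b\ell-K_B$ lie below $c$ on $\Gamma$,
which proves (i). With $C_*:=K_1$ we have $e\ge0$ on $Z$ and
$e\ge\kappa nw$ on $\Gamma$.

(ii) Take $\sigma:=1/\beta$ if $\mu>0$ and $\sigma:=\min\{1/\beta,1-\theta\}$
if $\mu=0$. Then $m\rho^{-\theta}\le Cm^\sigma n^{1-\sigma}$. Using also
$n^q\le Cnw$, we see from (\ref{g1}) and (\ref{g2}) that the inequalities in
(ii) hold on $\Gamma$. Replace $e(z)$ in them by a variable $s\ge0$ and add the
condition $m\ge0$. Weighted geometric means are concave, so we obtain a closed
convex set of pairs $(z,s)$. It contains
$\{(z,s)\mid z\in\Gamma,\ s\ge e(z)\}$, and therefore also the closed convex
hull of this set, which is the epigraph of $e$.

(iii) Since $H(p,m)\le H(p,0)$, (\ref{g1}) shows that $w$ stays bounded as
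$m\downarrow0$. Hence $j\to0$ by (\ref{g2}), and $\zz(p,m)\to\zz(p,0)$. The
last assertion follows from the lower semicontinuity of $\psi$ and
Proposition \ref{p-contact}(i).

(iv) Let $z$ and $\bar z$ belong to the sets $\Gamma$ of the two points. By
(\ref{g2}),
\[
|j||\bar p|\le C(nw)^{(1-\theta)/\beta'}(\bar n\bar w)^{\theta/\beta}
(n\bar w)^{(1-\theta)/\beta}(\bar nw)^{\theta/\beta'}.
\]
The four exponents add up to one, and the first two have a positive sum. So
for each $\delta>0$ the weighted arithmetic-geometric mean inequality gives
\[
|j||\bar p|\le\delta(n\bar w+\bar nw)+C_\delta(nw+\bar n\bar w).
\]
From (\ref{g1}) and $n\bar n^{q-1}\le n^q+\bar n^q$ we get
$-m\bar\ell\le-\kappa n\bar w+C(nw+\bar n\bar w)$. Add the two inequalities
obtained by exchanging $z$ and $\bar z$, and take $2\delta\le\kappa$. This
gives $[z,\bar z]\le C(nw+\bar n\bar w)\le C(e(z)+\bar e(\bar z))$. The left
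side is linear in each variable, so the inequality passes to the closed convex
envelopes, first in $z$ and then in $\bar z$. \eop

We say that a field $z:Q\to Z$ has \emph{finite energy} if $e(z)\in L^1(Q)$.
By Proposition \ref{p-bounds}(ii) such a field is integrable, $j=0$ on
$\{m=0\}$, and for some $s_0>1$ depending only on $\beta$ and $q$,
\begin{equation}\label{ui}
(m+|j|+|p|)^{s_0}\le Ce(z).
\end{equation}
If moreover $\int_\T m\le2$ for a.e.\ $(\omega,t)$, then H\"older's inequality
gives
\begin{equation}\label{mixed}
\|p\|_{L^1(\T)}^\beta+\|j\|_{L^1(\T)}^{\beta'}\le C\int_\T e(z).
\end{equation}

These bounds do not make $j\cdot p$ or $m\ell$ integrable. Nevertheless the
duality product is upper semicontinuous under mollification.

\begin{corollary}\label{c-moll}
Let $z,\bar z$ have finite energy and let $\chi_\eps:Q\to[0,1]$ converge in
measure to $\chi$. Then
\[
\limsup_{\eps\to0}\int_Q\chi_\eps[z^\eps,\bar z^\eps]\le\int_Q\chi[z,\bar z],
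\]
all integrals being defined in $[-\infty,\infty)$.
\end{corollary}

Proof. Averaging Proposition \ref{p-bounds}(iv) in both space variables gives
\[
\chi_\eps[z^\eps,\bar z^\eps]\le C\big(e(z)+e(\bar z)\big)^\eps .
\]
The right side converges in $L^1(Q)$ and the left side converges in measure to
$\chi[z,\bar z]$. Apply Fatou's lemma to their difference. \eop

\section{Calculus rules for subsolutions}

Subsolutions form a convex set, and $\lambda$ may be replaced by any smaller
integrable function. Testing with $\zeta^\eps$ shows that
$(u^\eps,u_0^\eps,\lambda^\eps)$ is a subsolution with terminal datum $g^\eps$.

\begin{lemma}\label{l-sub}
Let $(u,u_0,\lambda)$ be a subsolution.

(i) $\|u^+\|_{q'}+\|u_0^+\|_{q'}\le C\big(\|g\|_\infty+\|\lambda^-\|_{q'}\big)$.

(ii) If $Du\in L^\beta L^1$ and $(m,j)$ is a flow with $j\in L^{\beta'}L^1$,
then for every $\eps>0$
\[
\la u_0,m_0^\eps\ra-\E\la g,m_T^\eps\ra\le
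\int_Q\big(j^\eps\cdot Du-m^\eps\lambda\big).
\]
\end{lemma}

Proof. (i) Let $\zeta_0$ and $\eta$ be mollifications of bounded nonnegative
functions on $\T$ and on $Q$. Then
$\zeta_t:=S_t\zeta_0+\int_0^tS_{t-s}\eta_s\,ds$ is a test process with
$\dot\zeta-L\zeta=\eta$. Since $S_t$ is a contraction on $L^q(\T)$,
(\ref{sub}) gives
\[
\la u_0,\zeta_0\ra+\int_Qu\eta\le
C\big(\|g\|_\infty+\|\lambda^-\|_{q'}\big)\big(\|\zeta_0\|_q+\|\eta\|_q\big).
\]
By dominated convergence this holds for all bounded $\zeta_0,\eta\ge0$, and
(i) follows by duality.

(ii) The process $\zeta_t:=m_t^\eps$ is nonnegative, continuous and bounded in
$X$, because $m_t$ is a probability measure. Its derivative
$\dot\zeta=L\zeta+\dv j^\eps$ belongs to $L^{\beta'}(\Omega\times(0,T);X)$ and
has spatial mean zero. Put $\zeta_s:=\zeta_0$ for $s<0$ and
$\zeta^h_t:=h^{-1}\int_{t-h}^t\zeta_s\,ds$. Then $\zeta^h$ is a test process.
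As $h\to0$, $\zeta_t^h\to\zeta_t$ boundedly in $X$ for every $t$, and
$\dot\zeta^h\to\dot\zeta$ in $L^{\beta'}(\Omega\times(0,T);X)$. In
$\la u,\dot\zeta^h\ra$ we may replace $u$ by $u-\int_\T u$, which lies in
$L^\beta L^1$ by Poincar\'e's inequality. So we can let $h\to0$ in
(\ref{sub}), and an integration by parts in $x$ ends the proof. \eop

\begin{proposition}\label{p-cross}
Let $z=(m,j,Du,\ell)$ and $\bar z=(\bar m,\bar j,D\bar u,\bar\ell)$ have finite
energy. Assume that $(m,j)$ and $(\bar m,\bar j)$ are flows, and that
$(u,u_0,\ell)$ and $(\bar u,\bar u_0,\bar\ell)$ are subsolutions with
$u_0,\bar u_0\in L^{q'}(\T)$. Then
\[
\la u_0+\bar u_0,m_0\ra-\E\la g,m_T+\bar m_T\ra\le\int_Q[z,\bar z].
\]
\end{proposition}

Proof. By (\ref{mixed}), Lemma \ref{l-sub}(ii) applies to the mollification of
either subsolution and to the other flow. Adding the two inequalities we get
\[
\la u_0^\eps+\bar u_0^\eps,m_0^\eps\ra-\E\la g^\eps,m_T^\eps+\bar m_T^\eps\ra
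\le\int_Q[z^\eps,\bar z^\eps].
\]
Let $\eps\to0$, using (H4) on the left and Corollary \ref{c-moll} on the
right. \eop

\begin{remark}
For deterministic games, inequalities of this kind are obtained by
mollification in \cite{CG,CGPT,AP}. The point of Corollary \ref{c-moll} is that
it applies to every field of finite energy, whether or not its values lie in
$\Gamma$. This allows us to use it in the proof of existence.
\end{remark}

Let $\mathcal V$ be the linear space of the (c\`adl\`ag, $X$-valued) processes
\[
v_t=\E\Big[v_T+\int_t^Tf_s\,ds\,\Big|\,\F_t\Big],\qquad
v_T\in L^\infty(\Omega;X),\quad f\in L^\infty(\Omega\times(0,T);X),
\]
and set $\ell_v:=Lv-f$. We call $(v,v_0,\lambda)$ a \emph{regular triple} if
$v\in\mathcal V$, $v_T\le g$, $\lambda\in L^\infty(Q)$ and $\lambda\le\ell_v$.
Define
\[
C_1:=C_0+1,\qquad\ul(t):=-1-\|g\|_\infty-C_1(T-t).
\]
Let $\Phi\in C^2(\R)$ be convex, with $0\le\Phi'\le1$ and $\Phi(y)=y$ for
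$y\ge1$; then $y\le\Phi(y)\le\max\{y,1\}$. Writing $\chi:=\Phi'(u-\ul)$, put
\[
\mathcal T_\Phi(u,u_0,\lambda):=\Big(\ul+\Phi(u-\ul),\
\ul(0)+\Phi\big(u_0-\ul(0)\big),\ \chi\lambda+(1-\chi)C_1\Big).
\]

\begin{lemma}\label{l-chain}
If $(v,v_0,\lambda)$ is a regular triple, then $\mathcal T_\Phi(v,v_0,\lambda)$
is a subsolution, and $\mathcal T_\Phi(v^\eps,v_0^\eps,\lambda^\eps)$ is a
subsolution with terminal datum $g^\eps$. In particular (for $\Phi(y)=y$) every
regular triple is a subsolution.
\end{lemma}

Proof. Write
$(\tilde v,\tilde v_0,\tilde\lambda):=\mathcal T_\Phi(v,v_0,\lambda)$ and fix
$x\in\T$. The process $v(x)-\ul$ is the sum of a bounded martingale and of
$-\int_0^t(f+C_1)\,ds$. By It\^o's formula and the convexity of $\Phi$,
$\tilde v_t-\int_0^tb\,ds$ is a bounded submartingale, where
$b:=(1-\chi)C_1-\chi f$. Hence, for a test process $\zeta$,
\[
\E[\tilde v_T\zeta_T]-\tilde v_0\zeta_0\ge
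\E\int_0^T(\tilde v\dot\zeta+b\zeta)\,dt .
\]
Convexity also gives $L\tilde v\ge\chi Lv$, so $b\ge\tilde\lambda-L\tilde v$.
Moreover $\tilde v_T\le g$, because $g-\ul(T)\ge1$. Integrating in $x$ we
obtain (\ref{sub}). The same argument applies to the mollified triple, since
$g^\eps-\ul(T)\ge1$. \eop

\section{Existence and uniqueness}

A \emph{configuration} $\Theta=(z,\pi,u,u_0,\lambda)$ consists of a field
$z=(m,j,p,\ell)$ of finite energy with $\int_\T m\le2$, a random probability
measure $\pi$ on $\T$, and a subsolution $(u,u_0,\lambda)$ with $Du\in L^1(Q)^d$
and $u_0\in L^{q'}(\T)$. It is \emph{regular} if $z$ and $\psi(z)$ are bounded
and $(u,u_0,\lambda)$ is a regular triple. The \emph{gap} and the \emph{defect}
of $\Theta$ are
\[
J(\Theta):=\int_Q\psi(z)+\E\la g,\pi\ra-\la u_0,m_0\ra,\qquad
\Delta(\Theta):=(Du-p,\ \ell-\lambda,\ R,\ R^\pi),
\]
where
\[
R_t:=m(t)-m_0-\int_0^t(Lm+\dv j)\,ds,\qquad
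R^\pi:=\pi-m_0-\int_0^T(Lm+\dv j)\,ds .
\]
Configurations, and regular configurations, form convex sets on which $J$ is
convex and $\Delta$ is affine. With $r:=\max\{\beta,q'\}$ set
\[
\mathcal Y:=L^r(Q)^d\times L^r(Q)\times L^1(\Omega\times(0,T);X^*)\times
L^1(\Omega;X^*).
\]
A sequence $(\Theta^k)$ of configurations is \emph{minimizing} if
$\Delta(\Theta^k)\to0$ in $\mathcal Y$ and $\limsup J(\Theta^k)\le0$.

When $m_0$ is smooth, $\bar\zeta_t:=S_tm_0$ is a test process. Inserting it in
(\ref{sub}) we find, for every configuration,
\begin{equation}\label{heat}
J(\Theta)+\int_Q\bar\zeta(\ell-\lambda)\ge
\int_Q\big(\psi(z)+\bar\zeta\ell\big)-2\|g\|_\infty .
\end{equation}

\begin{proposition}\label{p-dual}
If $m_0$ is smooth, there is a minimizing sequence of regular configurations.
\end{proposition}

Proof. The set
$\mathcal C:=\{(\Delta(\Theta),y)\mid\Theta\text{ regular},\ y\ge J(\Theta)\}$
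is convex in $\mathcal Y\times\R$. It is nonempty, as one sees from
$z=\zz(0,1)$, $u=-\|g\|_\infty$ and $\lambda=0$. We must show that $0$ is in
its closure. Otherwise some continuous linear functional is at least
$\delta>0$ on $\mathcal C$. Write it as
$(\xi,\zeta,-\hat f,-\hat v_T,\tau)$, where $\xi$ and $\zeta$ are in $L^{r'}$,
$\tau\in\R$, and $(\hat f,\hat v_T)$ are the data of some
$\hat v\in\mathcal V$. Since $m$ and $j$ are progressive, Fubini's theorem and
conditioning on $\F_s$ give
\[
\E\int_0^T\la\hat f_t,R_t\ra\,dt+\E\la\hat v_T,R^\pi\ra
=\int_Q(j\cdot D\hat v-m\ell_{\hat v})+\E\la\hat v_T,\pi\ra-\la\hat v_0,m_0\ra .
\]
Hence every regular $\Theta=(z,\pi,v,v_0,\lambda)$ satisfies
\begin{equation}\label{sep}
\tau J(\Theta)+\int_Q\big(\xi\cdot(Dv-p)+\zeta(\ell-\lambda)
-j\cdot D\hat v+m\ell_{\hat v}\big)-\E\la\hat v_T,\pi\ra+\la\hat v_0,m_0\ra
\ge\delta .
\end{equation}

Since $y$ can be increased and $\lambda$ decreased at will, $\tau\ge0$ and
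$\zeta\ge0$. By (\ref{heat}) and Proposition \ref{p-bounds}(i), the functional
$(0,\bar\zeta,0,0,1)$ is bounded below on $\mathcal C$. After adding a small
positive multiple of it, rescaling and changing $\delta$, we may assume that
$\tau=1$.

Let $f$ be bounded and independent of $x$. Add to $v$ the element of
$\mathcal V$ with data $(f,0)$, and add $-f$ to $\lambda$. The configuration
stays regular and the left side of (\ref{sep}) changes by
$\E\int_0^Tf\,(\int_\T\zeta-1)\,dt$. As $f$ is arbitrary, $\int_\T\zeta=1$ for
a.e.\ $(\omega,t)$.

We now violate (\ref{sep}). Fix $\eta\in(0,1)$ and let
$a:=\max_\T(\hat v_T-g)$. Choosing measurably from a countable dense subset of
$\T$, we find a random Dirac mass $\pi$ with
$\la\hat v_T-g,\pi\ra\ge a-\eta$. Put $v_t:=\hat v_t-\E[a\mid\F_t]$ and
$\lambda:=\ell_v=\ell_{\hat v}$; then $v_T\le g$. The functions $D\hat v$ and
$\ell_{\hat v}$ are bounded, so by (H2) there is a constant $K\ge1$ with
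$H(D\hat v,K)\le\ell_{\hat v}$. Put
\[
m:=\min\{\max\{\zeta,\eta\},K\},\qquad z:=\zz(D\hat v,m).
\]
Then $\int_\T m\le1+\eta$, the configuration is regular, and
$\psi(z)=j\cdot D\hat v-m\ell$. Thus (\ref{sep}) implies
\[
\delta\le\eta+\int_Q(\zeta-m)\big(H(D\hat v,m)-\ell_{\hat v}\big).
\]
The integrand vanishes where $\eta\le\zeta\le K$ and is nonpositive where
$\zeta>K$. Where $\zeta<\eta$ it is at most
$\eta(2C_0+\|\ell_{\hat v}\|_\infty)$. For small $\eta$ this is a
contradiction. \eop

We shall use Koml\'os' theorem \cite{Ko}: a bounded sequence in $L^1$ of a
finite measure, with values in a Euclidean space, has a subsequence whose
Ces\`aro means converge almost everywhere to an integrable function.

\begin{proposition}\label{p-lim}
Let $\Theta^k=(z^k,\pi^k,u^k,u_0^k,\lambda^k)$ be a minimizing sequence with
$\sup_k\int_Qe(z^k)<\infty$. Assume that one of the following holds:

(a) $m_0$ is smooth and positive, and every $\Theta^k$ is regular;

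(b) $u^k\ge\ul$ and $u_0^k\ge\ul(0)$ for every $k$.

\noindent Then (\ref{mfg}) has a weak solution $(\tilde u,\tilde u_0,m)$ with
$\tilde u\ge\ul$ and $\tilde u_0\ge\ul(0)$.
\end{proposition}

Proof. In case (a) fix a function $\Phi\ge0$ as in Lemma \ref{l-chain}. In case
(b) let $\Phi(y):=y$, so that $\mathcal T_\Phi$ is the identity.

\emph{Bounds.} By Proposition \ref{p-bounds}(ii), (\ref{mixed}) and the choice
of $r$, the sequences $\lambda^k$, $(\lambda^k)^-$ and $Du^k$ are bounded in
$L^1$, $L^{q'}$ and $L^\beta L^1$, respectively. By Lemma \ref{l-sub}(i),
$(u^k)^+$ and $(u_0^k)^+$ are bounded in $L^{q'}$. In case (b) it follows that
$u_0^k$ is bounded in $L^{q'}(\T)$. In case (a), $\la u_0^k,m_0\ra$ is bounded
below, because $\psi$ is bounded below and $J(\Theta^k)$ is bounded above.
Since $\min m_0>0$, the sequence $u_0^k$ is then bounded in $L^1(\T)$. As
$(m_0^\eps)^\eps\to m_0$ in $L^q$, and uniformly in case (a), we have in both
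cases
\begin{equation}\label{init}
\lim_{\eps\to0}\ \sup_k\big|\la u_0^{k,\eps},m_0^\eps\ra-\la u_0^k,m_0\ra\big|=0 .
\end{equation}
The test process $T-t$ gives
$\int_Qu^k\ge T\int_\T u_0^k+\int_Q(T-t)\lambda^k$. Hence $u^k$ is bounded in
$L^1(Q)$.

\emph{Convergence.} All the hypotheses are preserved under passing to
subsequences and to Ces\`aro means. By Koml\'os' theorem we may therefore assume
that $z^k$ converges a.e.\ to some $z=(m,j,p,\ell)$, that the spatial means
$\int_\T u^k$ converge a.e.\ to an integrable process, and that
$\la u_0^k,m_0\ra\to\Lambda\in\R$. By (\ref{ui}), $(m^k,j^k,p^k)\to(m,j,p)$ in
$L^1$. So $Du^k\to p$ in $L^1$, and $u^k-\int_\T u^k$ converges in $L^1$ by
Poincar\'e's inequality. Consequently there is $u\in L^1(Q)$ with $Du=p$ such
that $u^k\to u$ and $u^{k,\eps}\to u^\eps$ in measure. Also $\lambda^k\to\ell$
in measure.

Since the defects tend to zero, $(m,j)$ is a flow and $\pi^k\to m_T$ in
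$L^1(\Omega;X^*)$. Along a subsequence the probability measures $\pi^k$
converge weakly to $m_T$ almost surely, whence
$\E\la g,\pi^k\ra\to\E\la g,m_T\ra$. By Fatou's lemma $z$ has finite energy and
\begin{equation}\label{lower}
\int_Q\psi(z)\le\Lambda-\E\la g,m_T\ra .
\end{equation}

\emph{Contact.} In both cases
$\mathcal T_\Phi(u^{k,\eps},u_0^{k,\eps},\lambda^{k,\eps})$ is a subsolution
with terminal datum $g^\eps$. Apply Lemma \ref{l-sub}(ii) to it and to the flow
$(m,j)$. With $\chi_{k,\eps}:=\Phi'(u^{k,\eps}-\ul)$, and since $\Phi(y)\ge y$,
\[
\la u_0^{k,\eps},m_0^\eps\ra-\E\la g^\eps,m_T^\eps\ra\le
\int_Q\Big(\chi_{k,\eps}\big(j^\eps\cdot Du^{k,\eps}-m^\eps\lambda^{k,\eps}\big)
-(1-\chi_{k,\eps})C_1m^\eps\Big).
\]
Fix $\eps$ and let $k\to\infty$. Then
$\chi_{k,\eps}\to\chi_\eps:=\Phi'(u^\eps-\ul)$ in measure, so
$\chi_{k,\eps}j^\eps\to\chi_\eps j^\eps$ in $L^{\beta'}(Q)$. The sequence
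$Du^{k,\eps}$ is bounded in $L^\beta(Q)$ and converges weakly there to
$p^\eps$. The function $m^\eps$ is bounded. For each constant $K>0$ we have
$\lambda^{k,\eps}\ge(\min\{\lambda^k,K\})^\eps$, and the latter converges in
$L^1(Q)$ to $(\min\{\ell,K\})^\eps$. Letting $K\to\infty$ afterwards, we see
that the upper limit of the right side is at most
\[
\int_Q\big(\chi_\eps c(z^\eps)-(1-\chi_\eps)C_1m^\eps\big).
\]
Now let $\eps\to0$ and put $\chi:=\Phi'(u-\ul)$. By (\ref{init}) and Corollary
\ref{c-moll},
\[
\Lambda-\E\la g,m_T\ra\le\int_Q\big(\chi c(z)-(1-\chi)C_1m\big).
\]
Together with (\ref{lower}) this yields
\[
\int_Q\Big(\chi\big(\psi(z)-c(z)\big)+(1-\chi)\big(\psi(z)+C_1m\big)\Big)\le0 .
\]
But $\psi\ge c$, and $\psi(z)+C_1m\ge m$ by Proposition \ref{p-bounds}(i).
Therefore, almost everywhere, $\chi=1$ on $\{m>0\}$ and $\psi(z)=c(z)$ on
$\{\chi>0\}$. Proposition \ref{p-contact}(ii) gives
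\begin{equation}\label{ident}
z=\zz(p,m)\ \text{ on }\{m>0\},\qquad\ell\ge H(p,m)\ \text{ on }\{\chi>0\}.
\end{equation}

\emph{The solution.} Consider the subsolutions
$(\tilde u^k,\tilde u_0^k,\tilde\lambda^k):=\mathcal T_\Phi(u^k,u_0^k,\lambda^k)$.
In both cases $\tilde u^k\ge\ul$ and $\tilde u_0^k\ge\ul(0)$, and these two
sequences are bounded in $L^{q'}$. Hence
$\tilde u^k\to\tilde u:=\ul+\Phi(u-\ul)\in L^{q'}(Q)$ in $L^1(Q)$, with
$D\tilde u=\chi p$. Along a subsequence $\tilde u_0^k$ converges weakly in
$L^{q'}(\T)$ to some $\tilde u_0\ge\ul(0)$, and
$\la\tilde u_0,m_0\ra\ge\Lambda$.

The functions $\tilde\lambda^k$ converge in measure to
$\tilde\lambda:=\chi\ell+(1-\chi)C_1$, and their negative parts are uniformly
integrable. By Fatou's lemma $(\tilde u,\tilde u_0,\tilde\lambda)$ is a
subsolution. From (\ref{ident}), the convexity of $H(\cdot,m)$ and
$H(0,m)\le C_1$ we get
\[
-C_0(1+m^{q-1})\le H(D\tilde u,m)\le\tilde\lambda .
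\]
So $H(D\tilde u,m)$ is integrable and $(\tilde u,\tilde u_0,H(D\tilde u,m))$ is
a subsolution.

Let $\tilde z:=\zz(D\tilde u,m)$. On $\{m>0\}$ we have $\tilde z=z$, and on
$\{m=0\}$ we have $j=0$. Thus the first two components of $\tilde z$ form the
flow $(m,j)$, and $\psi(\tilde z)=c(\tilde z)=c(z)\le\psi(z)$. Hence $\tilde z$
has finite energy, $c(\tilde z)\in L^1(Q)$, and by (\ref{lower})
\[
\int_Qc(\tilde z)+\E\la g,m_T\ra\le\Lambda\le\la\tilde u_0,m_0\ra .
\]
The reverse inequality is Proposition \ref{p-cross} with both fields equal to
$\tilde z$. \eop

\begin{theorem}\label{t-ex}
Under (H1)--(H4), on the given filtered probability space, the system
(\ref{mfg}) has a weak solution $(u,u_0,m)$ with $u\ge\ul$ and $u_0\ge\ul(0)$.
\end{theorem}

Proof. Suppose first that $m_0$ is smooth and positive, and take the sequence
given by Proposition \ref{p-dual}. By (\ref{heat}),
$\int_Q(\psi(z^k)+\bar\zeta\ell^k)$ is bounded above. Let
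$\delta:=\min\{1/2,\min m_0\}$. The function
$b:=(\bar\zeta-\delta)/(1-\delta)$ is nonnegative and bounded, and
\[
\psi+\bar\zeta\ell=\delta(\psi+\ell)+(1-\delta)(\psi+b\ell).
\]
By Proposition \ref{p-bounds}(i), $\int_Qe(z^k)$ is bounded. So Proposition
\ref{p-lim}(a) applies.

In general, choose smooth positive probability densities $m_0^k\to m_0$ in
$L^q(\T)$. Let $(u^k,u_0^k,m^k)$ be the solutions just obtained and
$z^k:=\zz(Du^k,m^k)$. Then $\psi(z^k)=c(z^k)$ by Propositions
\ref{p-contact}(i) and \ref{p-bounds}(iii). The test process $1$ gives
$\int_Q\ell^k\le\|g\|_\infty-\ul(0)$. By (\ref{energy}), Lemma \ref{l-sub}(i)
and Proposition \ref{p-bounds}(ii),
\[
\int_Qe(z^k)\le C+\|(u_0^k)^+\|_{q'}\|m_0^k\|_q\le
C+C\Big(\int_Qe(z^k)\Big)^{1/q'}.
\]
Hence the energies are bounded and $u_0^k$ is bounded in $L^{q'}(\T)$.

Regard $\Theta^k:=(z^k,m_T^k,u^k,u_0^k,\ell^k)$ as configurations for the datum
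$m_0$. Their defects are $(0,0,m_0^k-m_0,m_0^k-m_0)$, and
$J(\Theta^k)=\la u_0^k,m_0^k-m_0\ra\to0$. So Proposition \ref{p-lim}(b)
applies. \eop

The next result follows the uniqueness argument of Lasry and Lions.

\begin{theorem}\label{t-un}
Let $z$ and $\bar z$ be the fields of two weak solutions. Then $c(z-\bar z)=0$
a.e.\ in $Q$. Suppose in addition that at each point of $Q$ there is a strictly
increasing $f:(0,\infty)\to\R$ such that
\begin{equation}\label{strict}
c\big(\zz(p,s)-\zz(\bar p,\bar s)\big)\ge\big(f(s)-f(\bar s)\big)(s-\bar s)
\quad\forall p,\bar p\in\R^d,\ \forall s,\bar s>0 .
\end{equation}
Then $m=\bar m$ and $j=\bar j$ a.e.
\end{theorem}

Proof. Both fields satisfy $\psi=c$, so they have finite energy, and
$c(z-\bar z)\ge0$ by Proposition \ref{p-contact}(i). Proposition \ref{p-cross}
and (\ref{energy}) give $\int_Qc(z-\bar z)\le0$. This proves the first
assertion.

By Proposition \ref{p-bounds}(iii), (\ref{strict}) implies $c(z-\bar z)>0$
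wherever $m\ne\bar m$, even if one of the two densities vanishes. Hence
$m=\bar m$. On $\{m>0\}$ we are left with
$(H_p(p,m)-H_p(\bar p,m))\cdot(p-\bar p)=0$. For a differentiable convex
function this forces $H_p(p,m)=H_p(\bar p,m)$. \eop

The following two corollaries explain in what sense a weak solution satisfies
the Hamilton--Jacobi equation and describes an equilibrium.

\begin{corollary}\label{c-eq}
Let $(u,u_0,m)$ be a weak solution. If $(u,u_0,\lambda)$ is a subsolution and
$\lambda\ge H(Du,m)$, then $\lambda=H(Du,m)$ a.e.\ on $\{m>0\}$.
\end{corollary}

Proof. Put $\eta:=\min\{\lambda-\ell,1\}$, where $\ell=H(Du,m)$. Apply Lemma
\ref{l-sub}(ii) to the mollification of $(u,u_0,\ell+\eta)$ and to $(m,j)$.
Corollary \ref{c-moll} gives
$\la u_0,m_0\ra-\E\la g,m_T\ra\le\int_Q(c(z)-m\eta)$. By (\ref{energy}),
$m\eta=0$. \eop

Let $H^*(b,m):=\sup_p(b\cdot p-H(p,m))\ge-C_0$ be the running cost of the drift
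$-b$ in a crowd of density $m$. Given a weak solution, a player who uses this
drift, and whose law is described by the flow $(\bar m,\bar mb)$, has the
expected cost
\[
I(\bar m,b):=\int_Q\bar m\,H^*(b,m)+\E\la g,\bar m_T\ra .
\]

\begin{corollary}\label{c-opt}
For a weak solution, $I(m,H_p(Du,m))=\la u_0,m_0\ra\le I(\bar m,b)$ for every
flow $(\bar m,\bar mb)$ with $\bar m$ and $b$ bounded. If $\gamma=0$, this holds
for every flow $(\bar m,\bar mb)$.
\end{corollary}

Proof. The equality is (\ref{energy}). Put $\bar j:=\bar mb$, $p:=Du$ and
$\ell:=H(Du,m)$, and assume $I(\bar m,b)<\infty$. If $\gamma=0$, then (H2) gives
$\bar m|b|^{\beta'}\in L^1(Q)$. So $\bar j\in L^{\beta'}L^1$ in both cases, and
Lemma \ref{l-sub}(ii) yields
\[
\la u_0^\eps,m_0^\eps\ra-\E\la g^\eps,\bar m_T^\eps\ra\le
\int_Q\big(\bar j^\eps\cdot p^\eps-\bar m^\eps\ell^\eps\big).
\]
As $\bar j\cdot p-\bar m\ell\le\bar mH^*(b,m)$, it suffices to show that the
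upper limit of the right side is at most $\int_Q(\bar j\cdot p-\bar m\ell)$.
This is clear when $\bar m$ and $b$ are bounded. When $\gamma=0$, (H2) and
Young's inequality give
\[
\bar j(x)\cdot p(y)-\bar m(x)\ell(y)\le F(x)+F(y),\qquad
F:=C\big(1+\bar m|b|^{\beta'}+\bar m^q+m^q\big)\in L^1(Q),
\]
and we conclude as in Corollary \ref{c-moll}. \eop

\section{Comparison with known classes of games}

Recall that Lions' model of congestion \cite{Lions,AP} has the Hamiltonian
\begin{equation}\label{cong}
H^0(t,x,p,m)=a(t,x)\frac{|p|^\beta}{\beta(\mu+m)^\gamma}-f(t,x,m).
\end{equation}
For $\gamma>0$ it is called singular when $\mu=0$. For $\gamma=0$ it is the
usual separable game with local coupling $f$.

\begin{corollary}\label{c-cong}
Let $\beta,q>1$, $\mu\ge0$ and $0\le\gamma\le4(\beta-1)/\beta$, with
$(\mu,\beta,\gamma)\ne(0,2,2)$. Let $a$ be a Borel function lying between two
positive constants. Let $f$ be Borel in $(t,x)$, continuous and nondecreasing
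in $m$, with
\[
\kappa m^{q-1}-C\le f(t,x,m)\le C(1+m^{q-1}).
\]
Let $g^0\in C(\T)$ and let $m_0\in L^q(\T)$ be a probability density. Then for
every $A\ge0$ and every $\Sigma$ the game (\ref{mfg}), (\ref{frame}),
(\ref{cong}) has a weak solution adapted to the augmented filtration of $W$. If
$f$ is strictly increasing in $m$, its density and flux are unique.
\end{corollary}

Proof. We have $4(\beta-1)/\beta\le\beta$, with equality only for $\beta=2$.
So the exponents are admissible, and (H1), (H2), (H4) are clear. The term $-f$
contributes $(f(m)-f(\bar m))(m-\bar m)$ to $c(z-\bar z)$. It remains to check
the well-known fact that (H3) holds for $H=|p|^\beta/(\beta\rho^\gamma)$, where
$\rho=\mu+m$.

With $\xi:=p-\bar p$ and $s:=m-\bar m$, the number $c(z-\bar z)$ is the average
of
\[
-H_ms^2+ms\,H_{pm}\cdot\xi+m\,H_{pp}\xi\cdot\xi
\]
over the segment from $(\bar p,\bar m)$ to $(p,m)$. (The case $p=\bar p=0$ is
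trivial. Otherwise the momentum vanishes at most once on the segment, and $H_p$
is absolutely continuous along it.) At a point $(p,m)$ of the segment with
$p\neq0$ put $\xi_1:=\xi\cdot p/|p|$. The expression above is at least
\[
\frac{|p|^{\beta-2}}{\rho^{\gamma+1}}
\Big(\frac\gamma\beta|p|^2s^2-\gamma m|p|s\xi_1+(\beta-1)m\rho\,\xi_1^2\Big),
\]
which is nonnegative because $\gamma m\le4(\beta-1)\rho/\beta$. Now apply
Theorems \ref{t-ex} and \ref{t-un}. \eop

\begin{remark}
For $\Sigma\ne0$ we know of no earlier result covering Corollary \ref{c-cong}.
The theorems of \cite{CDL,CDLL,CS,CSS} require continuity of the data with
respect to the measure, which already fails for $f(m)=m$ and $\gamma=0$.
\end{remark}

\begin{remark}
For $\Sigma=0$, Achdou and Porretta \cite{AP} solve the congestion model when
$L$ is a positive multiple of the Laplacian and $1<\beta\le2$. Corollary
\ref{c-cong} needs neither restriction. In the other direction, \cite{AP} allows
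terminal costs depending on $m$ and couplings that are not coercive, and these
are not covered here.
\end{remark}

\begin{remark}
For deterministic separable games with degenerate diffusion, weak solutions are
obtained in \cite{CG,CGPT} from two convex control problems in duality; in
\cite{CGPT} the diffusion may also depend on $x$. A general monotone
Hamiltonian has no such potential, and the gap $J$ takes the place of the sum
of the two costs. Monotonicity as a source of existence for deterministic games
has been developed by Ferreira, Gomes and their coauthors: \cite{FGT} gives
solutions of time-dependent problems in the sense of Minty's variational
inequality, and \cite{FGU} treats stationary first-order problems, including
congestion, in Banach spaces. Classical solutions of deterministic first-order
games are obtained in \cite{Mu} under smoothness and strict ellipticity
assumptions, with a coupling that blows up at $m=0$. We claim no priority for
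the deterministic case without congestion.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} Y. Achdou, A. Porretta, Mean field games with congestion,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 443--480.

\bibitem{BS} R.S. Burachik, B.F. Svaiter, Maximal monotonicity, conjugation and
the duality product, Proc. Amer. Math. Soc. 131 (2003), 2379--2383.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions,
\emph{The Master Equation and the Convergence Problem in Mean Field Games},
Ann. of Math. Studies 201, Princeton University Press, 2019.

\bibitem{CG} P. Cardaliaguet, P.J. Graber, Mean field games systems of first
order, ESAIM Control Optim. Calc. Var. 21 (2015), 690--722.

\bibitem{CGPT} P. Cardaliaguet, P.J. Graber, A. Porretta, D. Tonon, Second
order mean field games with degenerate diffusion and local coupling,
NoDEA Nonlinear Differential Equations Appl. 22 (2015), 1287--1317.

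\bibitem{CSS} P. Cardaliaguet, B. Seeger, P.E. Souganidis, Mean field games
with common noise and degenerate idiosyncratic noise, arXiv preprint, 2022.

\bibitem{CS} P. Cardaliaguet, P.E. Souganidis, On first order mean field game
systems with a common noise, Ann. Appl. Probab. 32 (2022), 2289--2326.

\bibitem{CDL} R. Carmona, F. Delarue, D. Lacker, Mean field games with common
noise, Ann. Probab. 44 (2016), 3740--3803.

\bibitem{FGT} R. Ferreira, D. Gomes, T. Tada, Existence of weak solutions to
time-dependent mean-field games, Nonlinear Anal. 212 (2021), 112470.

\bibitem{FGU} R. Ferreira, D. Gomes, M. Ucer, Solving mean-field games with
monotonicity methods in Banach spaces, arXiv preprint, 2025.

\bibitem{Fi} S. Fitzpatrick, Representing monotone operators by convex
functions, Proc. Centre Math. Anal. Austral. Nat. Univ. 20 (1988), 59--65.

\bibitem{Gh} N. Ghoussoub, \emph{Self-dual Partial Differential Systems and
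Their Variational Principles}, Springer, 2009.

\bibitem{Ko} J. Koml\'os, A generalization of a problem of Steinhaus,
Acta Math. Acad. Sci. Hungar. 18 (1967), 217--229.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math. 2
(2007), 229--260.

\bibitem{Lions} P.-L. Lions, Lectures on mean field games, Coll\`ege de France,
2007--2012.

\bibitem{MS} M. Marques Alves, B.F. Svaiter, Br{\o}ndsted--Rockafellar property
and maximality of monotone operators representable by convex functions in
non-reflexive Banach spaces, J. Convex Anal. 15 (2008), 693--706.

\bibitem{Mu} S. Mu\~noz, Classical solutions to local first-order extended mean
field games, ESAIM Control Optim. Calc. Var. 29 (2023).

\bibitem{Por} A. Porretta, Weak solutions to Fokker--Planck equations and mean
field games, Arch. Ration. Mech. Anal. 216 (2015), 1--62.

\bibitem{RW} R.T. Rockafellar, R.J.-B. Wets, \emph{Variational Analysis},
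Springer, 1998.

\bibitem{VZ} M.D. Voisei, C. Z\u alinescu, Strongly-representable operators,
arXiv preprint, 2008; published as Strongly-representable monotone operators,
J. Convex Anal. 16 (2009), 1011--1033.

\end{thebibliography}

\end{document}
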